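\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\gap}{gap}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sM}{\mathsf M}
\newcommand{\zu}{\overline z}
\newcommand{\zl}{\underline z}
\newcommand{\tz}{\tilde z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Multirate sliding methods and the oracle complexity\\
of composite monotone variational inequalities}
\author{Claude}
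\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study monotone variational inequalities whose operator is a sum of any
number of $L_i$-Lipschitz gradients of convex functions and $M_i$-Lipschitz
monotone operators, each with its own oracle. Given arbitrary budgets $N_i$, we
propose a single-loop method that calls oracle $i$ exactly $N_i$ times and has
gap at most $4\Omega(\sum_i L_i/N_i^2+\sum_i M_i/N_i)$, where $\Omega$ is the
Bregman size of the feasible set. The bound holds in every norm. The best
previous bound was Euclidean and contained factors exponential in the number of
components. We then prove that on Euclidean balls of high dimension no
deterministic method can improve this sum by more than a universal constant,
whatever the constants and budgets. This determines the optimal total cost for
arbitrary oracle prices. When every oracle is stochastic, with variance
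$\sigma_i^2$, a randomized variant incurs the additional error
$\cO((\Omega\sum_i\sigma_i^2/N_i)^{1/2})$, which is also shown to be
unavoidable.
\end{abstract}

\section{Introduction}
Convex minimization, convex-concave saddle point problems and many equilibrium
problems can be written as monotone \emph{variational inequalities} (VIs). Let
$Z\subset\R^d$ be compact and convex, let $F$ be a monotone operator on $Z$,
and let $J$ be a simple continuous convex function on $Z$. A weak solution is a
point $z^*\in Z$ such that
\begin{equation}\label{eq:VI}
\ip{F(z)}{z^*-z}+J(z^*)-J(z)\le 0,\qquad\forall z\in Z.
\end{equation}

We consider operators made of $n$ components, indexed by a disjoint union
$\cI=\cI_G\cup\cI_H$:
\begin{equation}\label{eq:F}
F=\nabla G+H,\qquad G=\sum_{i\in\cI_G}G_i,\qquad H=\sum_{i\in\cI_H}H_i .
\end{equation}
Each $G_i$ is convex and differentiable, and each $H_i$ is monotone. For a norm
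$\|\cdot\|$ with dual $\|\cdot\|_*$ and known constants $L_i,M_i>0$, we assume
\begin{equation}\label{eq:LM}
\|\nabla G_i(u)-\nabla G_i(v)\|_*\le L_i\|u-v\|,\qquad
\|H_i(u)-H_i(v)\|_*\le M_i\|u-v\|,\qquad\forall u,v\in Z.
\end{equation}
Every component has its own oracle. For example, the problem
$\min_x\max_y\sum_jf_j(x)+\Phi(x,y)-g(y)$ has one gradient component for each
loss $f_j$, one for $g$, and the operator component
$(\nabla_x\Phi,-\nabla_y\Phi)$. These can differ greatly in smoothness and in
evaluation cost.

The accuracy of $\zu\in Z$ is measured, as in \cite{CLO,LO}, by
\[
\gap(\zu):=\sup_{z\in Z}Q(\zu,z),\qquad
Q(\zu,z):=G(\zu)-G(z)+\ip{H(z)}{\zu-z}+J(\zu)-J(z).
\]
The gap is nonnegative, and by convexity of $G$ it bounds the left side of
\eqref{eq:VI} at $z^*=\zu$. We call $\zu$ an $\varepsilon$-solution if
$\gap(\zu)\le\varepsilon$. We fix a starting point $z_0\in Z$ and a
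continuously differentiable function $\pi$ that is $1$-strongly convex on $Z$
with respect to $\|\cdot\|$, and we put
\[
V(u,z):=\pi(z)-\pi(u)-\ip{\nabla\pi(u)}{z-u}\ge\tfrac12\|z-u\|^2,\qquad
\Omega:=\sup_{z\in Z}V(z_0,z).
\]

Much is known for one gradient and one operator, with constants $L$ and $M$.
The mirror-prox method \cite{Nem04} needs $\cO((L+M)\Omega/\varepsilon)$ calls
to both oracles. Chen, Lan and Ouyang \cite{CLO} combined it with Nesterov's
acceleration \cite{Nes} and obtained
$\cO(\sqrt{L\Omega/\varepsilon}+M\Omega/\varepsilon)$. Using the sliding idea
of \cite{Lan16}, Lan and Ouyang \cite{LO} lowered the number of gradient calls
to $\cO(\sqrt{L\Omega/\varepsilon})$. Their number of operator calls still
contains $\sqrt{L\Omega/\varepsilon}$. They also allow a stochastic oracle for
$H$, with exact gradients.

The closest later work is that of Kovalev and Borodich \cite{KB}, who nest $n$
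sliding loops. In the form given by Nguyen and Gasnikov \cite[Section 3.1]{NG},
their result is that in a Euclidean norm
\begin{equation}\label{eq:KB}
\gap(\zu)\le\Omega\sum_{i=1}^n\Big(\frac{4^iL_i}{N_i^2}+\frac{2^iM_i}{N_i}\Big),
\end{equation}
where the $i$th pair $(G_i,H_i)$ is evaluated $\cO(N_i)$ times and each $N_i$
divides $N_{i+1}$. For bounded $n$, this separates the Euclidean complexities
completely. The paper \cite{NG} extends the recursion to H\"older continuous
gradients and, for bilinear saddle point problems, to stochastic gradients with
an exact operator. Randomized Euclidean methods with separate counts for blocks
of partial gradients are given in \cite{NDPDG}.

Lower bounds are classical for a single component
\cite{Nem92,Nem04,OX}. For $n$ functions with a common constant $L$, Woodworth
and Srebro \cite{WS} showed that deterministic methods need a total of order
$n^{3/2}\sqrt{L\Omega/\varepsilon}$ calls. Some dependence on $n$ is therefore
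necessary, but these results are exponentially far from \eqref{eq:KB}. This
leaves the following question.

\medskip
\emph{If oracle $i$ may be called $N_i$ times, what accuracy can be guaranteed,
up to a constant that depends on none of $n$, $L_i$, $M_i$ and $N_i$?}
\medskip

We show that for deterministic methods the answer is $\Omega\,\cE(N)$, where
\begin{equation}\label{eq:E}
\cE(N):=\sum_{i\in\cI_G}\frac{L_i}{N_i^2}+\sum_{i\in\cI_H}\frac{M_i}{N_i}.
\end{equation}
Table~\ref{tab} places this among the earlier results.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.7}
\caption{Bounds on $\gap/\Omega$ with exact oracles, up to universal constants}
\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
Components & Norm & Budgets & Bound & Source\\\hline
$2$ & any & $N_G=N_H$ & $L/N_G^2+M/N_H$ & \cite{CLO}\\\hline
$2$ & any & $N_G\le N_H$ & $L/N_G^2+M/N_H$ & \cite{LO}\\\hline
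$n$ & Euclidean & $N_i\mid N_{i+1}$ &
$\sum_i(4^iL_i/N_i^2+2^iM_i/N_i)$ & \cite{KB,NG}\\\hline
$n$ & any & any & upper bound $\cE(N)$ & Theorem~\ref{thm:MRS}\\\hline
$n$ & Euclidean & any & lower bound $\cE(N)$ & Theorem~\ref{thm:LB}\\\hline
\end{tabular}
\end{table}

The paper has three contributions. First, we propose the multirate sliding
(MRS) method, which calls oracle $i$ exactly $N_i$ times and guarantees
$\gap(\zu)\le4\Omega\,\cE(N)$ in any norm. It has a single loop, in which each
component follows its own clock. In the setting of \cite{LO} it needs only
$\lceil\sqrt{8L\Omega/\varepsilon}\rceil$ gradient calls and
$\lceil4M\Omega/\varepsilon\rceil$ operator calls.

Second, we allow every oracle to be stochastic, with variance $\sigma_i^2$. A
randomized variant makes $\cO(N_i)$ expected calls to oracle $i$ and adds
$\cO((\Omega\sum_i\sigma_i^2/N_i)^{1/2})$ to the expected gap. No method can
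improve the order of this term.

Third, we prove that $\Omega\,\cE(N)$ is a lower bound, up to a universal
constant, for all deterministic methods on Euclidean balls of high dimension.
The difficulty is to make errors on different time scales add up in one
instance. If $M_i=N_i=2^i$, for example, each component alone forces an error
of order $\Omega$, while we must force one of order $n\Omega$. As a
consequence, if a call to oracle $i$ has price $\kappa_i>0$, then the least
total price of an $\varepsilon$-solution is within a universal factor of
\begin{equation}\label{eq:C}
\cC(\varepsilon):=\sum_{i\in\cI}\kappa_i
+\sqrt{\frac\Omega\varepsilon}\,P_\kappa^{3/2}
+\frac\Omega\varepsilon\,E_\kappa^2,\qquad
P_\kappa:=\sum_{i\in\cI_G}\kappa_i^{2/3}L_i^{1/3},\quad
E_\kappa:=\sum_{i\in\cI_H}\sqrt{\kappa_iM_i}.
\end{equation}
In particular, the deterministic complexity of minimizing a sum of smooth
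convex functions is of order $n+(\sum_iL_i^{1/3})^{3/2}\sqrt{\Omega/\varepsilon}$.
The bound of \cite{WS} is the case of equal constants.

\section{The multirate sliding method}\label{sec:MRS}
This section presents the MRS method and proves the upper bound. Fix integers
$N_i\ge1$. Component $i$ cuts the time interval $[0,1]$ into $N_i$
\emph{windows} $(s_{i,k-1},s_{i,k}]$ of lengths $a_{i,k}$, and it has a weight
$c_i$:
\begin{equation}\label{eq:par}
s_{i,k}=\frac{k(k+1)}{N_i(N_i+1)},\ \ c_i=\frac{4L_i}{(N_i+1)^2}\ \ (i\in\cI_G);
\qquad
s_{i,k}=\frac k{N_i},\ \ c_i=\frac{2M_i}{N_i}\ \ (i\in\cI_H).
\end{equation}
Let $0=r_0<\dots<r_T=1$ be any grid containing all the points $s_{i,k}$; the
coarsest one has $T\le\sum_iN_i$. Step $t$ has length $\delta_t=r_t-r_{t-1}$.
We write $k_i(t)$ for the window of component $i$ that contains
$(r_{t-1},r_t]$, and $\cT_{i,k}:=\{t:k_i(t)=k\}$.

\begin{algorithm}[ht]
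\caption{The multirate sliding (MRS) method}\label{alg:MRS}
\begin{algorithmic}
\State For all $i$, set $\tz_{i,-1}=\tz_{i,0}=\zu_{i,0}=z_0$ and
$V_{i,0}=V(z_0,\cdot)$.
\For{$t=1,\dots,T$}
\State For each $i$ such that $t$ is the first step of a window $k$, compute
\begin{equation}\label{eq:g}
g_{i,k}=\begin{cases}
\nabla G_i(\zl_{i,k}),\quad
\zl_{i,k}=(s_{i,k-1}\zu_{i,k-1}+a_{i,k}\tz_{i,k-1})/s_{i,k},& i\in\cI_G,\\
2H_i(\tz_{i,k-1})-H_i(\tz_{i,k-2}),& i\in\cI_H.
\end{cases}
\end{equation}
\State With $g_t=\sum_ig_{i,k_i(t)}$, compute
\begin{equation}\label{eq:step}
z_t=\argmin_{z\in Z}\ \ip{g_t}{z}+J(z)
+\sum_{i\in\cI}\frac{c_i}{a_{i,k_i(t)}}V_{i,k_i(t)-1}(z).
\end{equation}
\State For each $i$ such that $t$ is the last step of a window $k$, set
\[
\tz_{i,k}=\sum_{j\in\cT_{i,k}}\frac{\delta_j}{a_{i,k}}z_j,\qquad
V_{i,k}=\sum_{j\in\cT_{i,k}}\frac{\delta_j}{a_{i,k}}V(z_j,\cdot),\qquad
\zu_{i,k}=\frac{s_{i,k-1}\zu_{i,k-1}+a_{i,k}\tz_{i,k}}{s_{i,k}}.
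\]
\EndFor
\State Output $\zu=\sum_{t=1}^T\delta_tz_t$.
\end{algorithmic}
\end{algorithm}

We make three remarks on Algorithm~\ref{alg:MRS}. First, oracle $i$ is called
$N_i$ times, because the value $H_i(\tz_{i,k-2})$ can be kept from the previous
window. Second, each $V_{i,k}$ equals $\pi$ plus an affine function. It is
therefore stored as one vector, and \eqref{eq:step} is one ordinary
prox-mapping. Third, the two rules in \eqref{eq:g} are known: they are
Nesterov's extrapolation \cite{Nes} and operator extrapolation \cite{MT,KLL},
applied here to window averages. What allows them to run on unrelated clocks is
that each component is regularized by the average of the prox-functions over
its own previous window. These terms telescope separately for each component,
so no loop has to be nested in another.

For the analysis, let $Q_i(\zu,z)$ be $G_i(\zu)-G_i(z)$ for $i\in\cI_G$ and
$\ip{H_i(z)}{\zu-z}$ for $i\in\cI_H$. Define
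\[
d_{i,k}:=\tz_{i,k}-\tz_{i,k-1},\qquad
D_i(z):=\frac{c_i}2\Big(\|\tz_{i,N_i}-z\|^2+\sum_{k=1}^{N_i}\|d_{i,k}\|^2\Big).
\]
The first lemma does not depend on how the iterates are produced. Its gradient
part is the estimate used in \cite{CLO,LO}.

\begin{lemma}\label{lem:comp}
Let $z_1,\dots,z_T\in Z$ be arbitrary, and define the averages and $g_{i,k}$ as
in Algorithm~\ref{alg:MRS}. Then for every $i\in\cI$ and $z\in Z$,
\[
Q_i(\zu,z)\le\sum_{t=1}^T\delta_t\ip{g_{i,k_i(t)}}{z_t-z}+D_i(z).
\]
\end{lemma}
\begin{proof}
We drop the index $i$. The sum on the right equals
$\sum_ka_k\ip{g_k}{\tz_k-z}$, and $\zu=\sum_ka_k\tz_k=\zu_N$.

For a gradient component, let $l_k(u)=G(\zl_k)+\ip{g_k}{u-\zl_k}\le G(u)$.
Since $\zu_k-\zl_k=a_kd_k/s_k$, smoothness gives
\begin{align*}
s_kG(\zu_k)&\le s_kl_k(\zu_k)+\frac{La_k^2}{2s_k}\|d_k\|^2
=s_{k-1}l_k(\zu_{k-1})+a_kl_k(\tz_k)+\frac{La_k^2}{2s_k}\|d_k\|^2\\
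&\le s_{k-1}G(\zu_{k-1})+a_kG(z)+a_k\ip{g_k}{\tz_k-z}
+\frac{La_k^2}{2s_k}\|d_k\|^2 .
\end{align*}
Here $La_k^2/s_k=4Lk/((k+1)N(N+1))\le c$. Summing over $k$, with $s_0=0$ and
$s_N=1$, proves the claim.

For an operator component, let $h_k=H(\tz_k)-H(\tz_{k-1})$. Then $h_0=0$,
$\|h_k\|_*\le M\|d_k\|$ and $H(\tz_k)-g_k=h_k-h_{k-1}$. By monotonicity and
summation by parts,
\begin{align*}
\sum_{k=1}^N\ip{H(z)-g_k}{\tz_k-z}
&\le\sum_{k=1}^N\ip{h_k-h_{k-1}}{\tz_k-z}
=\ip{h_N}{\tz_N-z}-\sum_{k=2}^N\ip{h_{k-1}}{d_k}\\
&\le M\|d_N\|\|\tz_N-z\|+M\sum_{k=2}^N\|d_{k-1}\|\|d_k\|\\
&\le M\Big(\|\tz_N-z\|^2+\sum_{k=1}^N\|d_k\|^2\Big).
\end{align*}
Multiply by $a_k=1/N$ and use $M/N=c/2$.
\end{proof}

The second lemma shows that the prox-steps compensate all the terms $D_i$ at
once. We include an extra prox-term, which Section~\ref{sec:SMRS} will need.

\begin{lemma}\label{lem:prox}
Let $\eta\ge0$ and $\hat g_1,\dots,\hat g_T\in\R^d$, and suppose that
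\begin{equation}\label{eq:step2}
z_t=\argmin_{z\in Z}\ \ip{\hat g_t}{z}+J(z)
+\sum_{i\in\cI}\frac{c_i}{a_{i,k_i(t)}}V_{i,k_i(t)-1}(z)
+\frac\eta{\delta_t}V(z_{t-1},z).
\end{equation}
Then for all $z\in Z$,
\[
\sum_t\delta_t\ip{\hat g_t}{z_t-z}+J(\zu)-J(z)+\sum_iD_i(z)
\le\Big(\eta+\sum_ic_i\Big)V(z_0,z)-\frac\eta2\sum_t\|z_t-z_{t-1}\|^2 .
\]
\end{lemma}
\begin{proof}
Suppose that $z^+$ minimizes $\psi+\sum_j\beta_jV(u_j,\cdot)$ over $Z$, with
$\psi$ convex and $\beta_j\ge0$. The optimality condition and the identity
$\ip{\nabla\pi(z^+)-\nabla\pi(u)}{z-z^+}=V(u,z)-V(z^+,z)-V(u,z^+)$ give
\begin{equation}\label{eq:3pt}
\psi(z^+)-\psi(z)\le\sum_j\beta_j\big[V(u_j,z)-V(z^+,z)-V(u_j,z^+)\big].
\end{equation}
Apply this to \eqref{eq:step2}, multiply by $\delta_t$, and sum over $t$. By
convexity of $J$, the left side is at least
$\sum_t\delta_t\ip{\hat g_t}{z_t-z}+J(\zu)-J(z)$. On the right, the terms with
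$\eta$ sum to at most $\eta V(z_0,z)-\frac\eta2\sum_t\|z_t-z_{t-1}\|^2$.
Window $k$ of component $i$ contributes
\[
c_i\Big[V_{i,k-1}(z)-V_{i,k}(z)
-\sum_{t\in\cT_{i,k}}\frac{\delta_t}{a_{i,k}}V_{i,k-1}(z_t)\Big].
\]
By Jensen's inequality, $V_{i,k}(u)\ge\frac12\|u-\tz_{i,k}\|^2$ for all
$k\ge0$ and $u\in Z$. A second use of Jensen's inequality shows that the last
sum is at least $\frac12\|d_{i,k}\|^2$. Summing over $k$, and bounding
$V_{i,N_i}(z)$ from below in the same way, we find that component $i$
contributes at most $c_iV(z_0,z)-D_i(z)$.
\end{proof}

The two lemmas give the main upper bound.

\begin{theorem}\label{thm:MRS}
For any integers $N_i\ge1$, Algorithm~\ref{alg:MRS} calls oracle $i$ exactly
$N_i$ times, and
\[
Q(\zu,z)\le\Big(\sum_{i\in\cI_G}\frac{4L_i}{(N_i+1)^2}
+\sum_{i\in\cI_H}\frac{2M_i}{N_i}\Big)V(z_0,z),\qquad\forall z\in Z.
\]
In particular, $\gap(\zu)\le4\Omega\,\cE(N)$.
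\end{theorem}
\begin{proof}
Sum Lemma~\ref{lem:comp} over $i$, add $J(\zu)-J(z)$ to both sides, and apply
Lemma~\ref{lem:prox} with $\eta=0$ and $\hat g_t=g_t$.
\end{proof}

We next choose the budgets for a given accuracy.

\begin{corollary}\label{cor:cost}
For any prices $\kappa_i>0$, Algorithm~\ref{alg:MRS} computes an
$\varepsilon$-solution at total price $\sum_i\kappa_iN_i\le4\,\cC(\varepsilon)$
when
\[
N_i=\Big\lceil\sqrt{8\Omega P_\kappa/\varepsilon}\,(L_i/\kappa_i)^{1/3}\Big\rceil
\ \ (i\in\cI_G),\qquad
N_i=\Big\lceil(4\Omega E_\kappa/\varepsilon)(M_i/\kappa_i)^{1/2}\Big\rceil
\ \ (i\in\cI_H).
\]
For one gradient and one operator, these budgets are
$\lceil\sqrt{8L\Omega/\varepsilon}\rceil$ and $\lceil4M\Omega/\varepsilon\rceil$.
\end{corollary}
\begin{proof}
Each of the two sums in Theorem~\ref{thm:MRS} is at most
$\varepsilon/(2\Omega)$. The total price is at most
$\sum_i\kappa_i+\sqrt{8\Omega/\varepsilon}\,P_\kappa^{3/2}
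+4\Omega E_\kappa^2/\varepsilon$.
\end{proof}

Thus, in the setting of \cite{LO} and in any norm, neither oracle count depends
on the constant of the other oracle.

\section{The stochastic multirate sliding method}\label{sec:SMRS}
We now let all the oracles be stochastic. Conditionally on the past, a call to
oracle $i$ returns an unbiased estimate of $\nabla G_i(z)$ or $H_i(z)$, whose
error has second moment at most $\sigma_i^2$ in the norm $\|\cdot\|_*$. We put
\[
\Sigma:=\Big(\sum_{i\in\cI}\frac{\sigma_i^2}{N_i}\Big)^{1/2}
\]
and assume that $\Sigma>0$ and $\Omega>0$. A \emph{draw} of $g_{i,k}$ is the
estimate obtained by evaluating \eqref{eq:g} with new oracle calls, one if
$i\in\cI_G$ and two if $i\in\cI_H$. Its error has conditional mean zero and
second moment at most $v_i$, where $v_i=\sigma_i^2$ for $i\in\cI_G$ and
$v_i=9\sigma_i^2$ for $i\in\cI_H$.

If one draw is held throughout a window, its error becomes correlated with the
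later iterates of that window. We remove this bias by occasional corrections,
in the manner of the control variates of \cite{SAGA,AM}. Let
$\omega_{i,t}:=\delta_t/a_{i,k_i(t)}$, so that $\sum_t\omega_{i,t}=N_i$. We use
a grid on which $\sum_i\omega_{i,t}\le1$ for all $t$. Such a grid, with
$T\le2\sum_iN_i$, is obtained by splitting step $t$ of the coarsest grid into
$\lceil\sum_i\omega_{i,t}\rceil$ equal parts.

\begin{algorithm}[ht]
\caption{The stochastic multirate sliding (SMRS) method}\label{alg:SMRS}
\begin{algorithmic}
\State Run Algorithm~\ref{alg:MRS} with the following changes.
\State (a) At the first step of window $k$ of component $i$, store a draw
$\check g_{i,k}$ of $g_{i,k}$.
\State (b) At step $t$, independently of the past, choose
$\iota_t\in\cI\cup\{0\}$ with $\Pr(\iota_t=i)=\omega_{i,t}$ for $i\in\cI$. If
$\iota_t\ne0$, take a new draw $g'_t$ of $g_{\iota_t,k_{\iota_t}(t)}$. Set
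\[
\hat g_t=\sum_{i\in\cI}\Big(\check g_{i,k_i(t)}
+\frac{\mathbf 1\{\iota_t=i\}}{\omega_{i,t}}\big(g'_t-\check g_{i,k_i(t)}\big)\Big).
\]
\State (c) Replace \eqref{eq:step} by \eqref{eq:step2}, with
$\eta=9\Sigma/\sqrt{2\Omega}$.
\end{algorithmic}
\end{algorithm}

We keep the notation $g_{i,k}$ and $g_t$ for the exact values along the random
trajectory, and put $\xi_t:=\hat g_t-g_t$. Let $\mathcal F_t$ be the history up
to the choice of $\iota_t$, not including that choice. It contains all the
draws that are stored at step $t$.

\begin{lemma}\label{lem:noise}
We have $\E[\xi_t\mid\mathcal F_t]=0$ and
$\sum_t\delta_t^2\,\E\|\xi_t\|_*^2\le81\Sigma^2$.
\end{lemma}
\begin{proof}
Let $\Delta_i$ be the error of the draw stored for component $i$ at step $t$,
and let $\Delta'$ be the error of $g_t'$. Then
\[
\xi_t=\sum_i\Delta_i
+\sum_i\frac{\mathbf 1\{\iota_t=i\}}{\omega_{i,t}}(\Delta'-\Delta_i).
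\]
Given $\mathcal F_t$, the second sum has mean $-\sum_i\Delta_i$, which proves
the first claim.

Put $\chi_t=\sum_iv_i/\omega_{i,t}$. Since $\sum_i\omega_{i,t}\le1$, the
Cauchy--Schwarz inequality gives $\E\|\sum_i\Delta_i\|_*^2\le\chi_t$. The
second sum has at most one nonzero term, so its second moment is at most
$4\chi_t$. Hence $\E\|\xi_t\|_*^2\le9\chi_t$. Finally,
\[
\sum_t\delta_t^2\chi_t=\sum_iv_i\sum_ka_{i,k}^2
\le\sum_iv_i\max_ka_{i,k}\le9\Sigma^2,
\]
because $a_{i,k}\le2/N_i$ for $i\in\cI_G$ and $a_{i,k}=1/N_i$ for $i\in\cI_H$.
\end{proof}

The proof of the next theorem uses the auxiliary sequence technique of
\cite{NJLS,JNT}.

\begin{theorem}\label{thm:SMRS}
Algorithm~\ref{alg:SMRS} makes $2N_i$ expected calls to oracle $i\in\cI_G$ and
$4N_i$ expected calls to oracle $i\in\cI_H$, and
\[
\E[\gap(\zu)]\le4\Omega\,\cE(N)+26\sqrt\Omega\,\Sigma .
\]
\end{theorem}
\begin{proof}
Component $i$ takes $N_i$ stored draws and, in expectation,
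$\sum_t\omega_{i,t}=N_i$ further draws. By Lemmas~\ref{lem:comp} and
\ref{lem:prox}, for all $z\in Z$,
\[
Q(\zu,z)\le\Big(\eta+\sum_ic_i\Big)\Omega
+\sum_t\Big(\delta_t\ip{\xi_t}{z-z_t}-\frac\eta2\|z_t-z_{t-1}\|^2\Big).
\]
Let $w_0=z_0$ and
$w_t=\argmin_{w\in Z}\{-\delta_t\ip{\xi_t}{w}+\eta V(w_{t-1},w)\}$. By
\eqref{eq:3pt},
\[
\sum_t\delta_t\ip{\xi_t}{z-w_t}\le\eta\Omega-\frac\eta2\sum_t\|w_t-w_{t-1}\|^2 .
\]
Write $z-z_t=(z-w_t)+(w_t-w_{t-1})+(w_{t-1}-z_{t-1})+(z_{t-1}-z_t)$, and apply
Young's inequality to the second and fourth parts. This gives
\[
\gap(\zu)\le\Big(2\eta+\sum_ic_i\Big)\Omega
+\frac1\eta\sum_t\delta_t^2\|\xi_t\|_*^2
+\sum_t\delta_t\ip{\xi_t}{w_{t-1}-z_{t-1}} .
\]
The points $w_{t-1}$ and $z_{t-1}$ are $\mathcal F_t$-measurable. By
Lemma~\ref{lem:noise}, the expectation of the right side is therefore at most
$4\Omega\,\cE(N)+2\eta\Omega+81\Sigma^2/\eta$. The last two terms add up to
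$18\sqrt{2\Omega}\,\Sigma$.
\end{proof}

In the setting of \cite{LO}, the call counts can be made to hold surely.

\begin{corollary}
For one gradient and one operator, with variances $\sigma_G^2$ and
$\sigma_H^2$, a point with $\E[\gap(\zu)]\le\varepsilon$ can be computed using,
with probability one, at most
\[
\cO\Big(1+\sqrt{\frac{L\Omega}\varepsilon}+\frac{\sigma_G^2\Omega}{\varepsilon^2}\Big)
\text{ gradient calls and }
\cO\Big(1+\frac{M\Omega}\varepsilon+\frac{\sigma_H^2\Omega}{\varepsilon^2}\Big)
\text{ operator calls.}
\]
\end{corollary}
\begin{proof}
Choose budgets of these orders for which Theorem~\ref{thm:SMRS} gives the bound
$\varepsilon/2$. The indices $\iota_t$ can be sampled in advance. By Markov's
inequality, with probability at least $1/2$ each of the two components $i$
occurs at most $4N_i$ times among them. Sample the indices conditionally on
this event. Since the gap is nonnegative, its expectation at most doubles.
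\end{proof}

\section{Lower complexity bounds}\label{sec:LB}
In this section the norm is Euclidean, $J=0$, $V(u,z)=\frac12\|z-u\|^2$, and
$Z$ is the ball of radius $D$ around $z_0=0$. Thus $\Omega=D^2/2$. An exact
oracle returns $(G_i(z),\nabla G_i(z))$ or $H_i(z)$ at any point $z$ of the
space. A \emph{deterministic method} chooses its next oracle and query point,
its stopping time and its output as arbitrary functions of the previous
answers. No linear span condition is imposed. We write $k_i$ for its number of
calls to oracle $i$. A bound on these numbers is understood to hold for every
sequence of answers, which can always be enforced by stopping.

Our hard instances come from a game about linear systems. Fix a finite nonempty
index set, real numbers $M_i>0$ and $N_i\ge1$, and a radius $R>0$. Put
$E=\sum_iM_i/N_i$. A deterministic \emph{player} submits queries $(i,x,y)$ with
$x,y\in\R^d$, receives $(A_i(x-x^*),A_i^\top y)$, and finally outputs $\hat x$.
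Its numbers of queries must satisfy
\begin{equation}\label{eq:budget}
\sum_i\frac{M_ik_i}{N_i^2}\le E,
\end{equation}
as they do when $k_i\le N_i$ for all $i$. We construct $A_i$ and $x^*$ during
the game so that $\sum_iA_i(\hat x-x^*)$ is large.

The base of the construction is the usual chain \cite{Nem92,OX}. As in
\cite{WS}, each link of the chain is assigned to components that have not been
queried recently. The new step concerns the components with smaller budgets.
Once the player has crossed a stretch of the chain without querying them, they
add a rank-one shortcut inside that stretch. We shall see that the effects of
shortcuts on different scales add up.

\paragraph{Levels.}
Round each $N_i$ up to a power of two, $2^{j_i}\in[N_i,2N_i)$, and give index
$i$ the weight $M_i2^{-j_i}$. For some residue modulo $7$, the indices with
$j_i$ in that class have total weight at least $E/14$. Group these indices by
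the value of $j_i$, and list the groups in decreasing order of $j_i$.

Call a group heavy if its weight is at least $1/20$ of the total weight of the
groups before it. The first group is heavy. Let $\Gamma_0$ be the last heavy
group, and let $\Gamma_1,\dots,\Gamma_S$ be the groups after it. We set $A_i=0$
for all indices outside $\Gamma_0,\dots,\Gamma_S$.

Write $M(X)=\sum_{i\in X}M_i$ and $\sM_\ell=M(\Gamma_\ell)$. Let $K_\ell$ be
the value of $2^{j_i}$ on $\Gamma_\ell$, and let $w_\ell=\sM_\ell/K_\ell$ be
the weight of $\Gamma_\ell$. Let $W_\ell$ be the total weight of $\Gamma_\ell$
and all the groups listed before it. Then, for $1\le\ell\le S$,
\[
W_S\ge\frac E{14},\qquad W_0\le21w_0,\qquad
u_\ell:=\frac{w_\ell}{W_{\ell-1}}\le\frac1{20},\qquad K_{\ell-1}\ge128K_\ell .
\]
Put $\lambda_\ell=1+u_\ell=W_\ell/W_{\ell-1}$ and
\[
U_\ell=\frac{20K_0W_\ell}{W_0},\qquad
\rho_\ell=\Big(\frac{2000}{W_\ell U_\ell}\Big)^2,\qquad
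\tau_0=1,\qquad \tau_\ell=\frac{U_{\ell-1}}{20K_\ell}\quad(\ell\ge1).
\]
Direct substitution shows that $\sqrt{\rho_0}\ge4/\sM_0$ and that, for
$\ell\ge1$,
\begin{equation}\label{eq:rel}
\rho_{\ell-1}=\lambda_\ell^4\rho_\ell,\qquad
\tau_\ell\ge128\tau_{\ell-1},\qquad
\tau_\ell\sqrt{\rho_\ell}=\frac{100}{\lambda_\ell^2K_\ell W_{\ell-1}} .
\end{equation}

\paragraph{Nodes and blocks.}
We create \emph{nodes} $v=1,2,\dots$ and group consecutive nodes into
\emph{blocks} of levels $0,\dots,S$. We keep sets $X_\ell\subseteq\Gamma_\ell$,
which are initially empty. When the player submits a query with index
$i\in\Gamma_\ell$, we do the following before answering.
\begin{itemize}
\item If $\ell=0$ and $M(X_0\cup\{i\})>\sM_0/2$, we create a node.
\item Otherwise, we add $i$ to $X_\ell$.
\end{itemize}

A new node $v$ receives mass $1$, and $\{v\}$ \emph{closes} as a block of level
$0$ and mass $1$. Then, for $\ell=1,\dots,S$ in turn, we consider the blocks of
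level $\ell-1$ that have no parent yet. If their total mass $m$ is at least
$\tau_\ell$, their union closes as a block $B$ of level $\ell$, and they become
its children. We call $B$ \emph{spoiled} if $M(X_\ell)>\sM_\ell/2$. An
unspoiled block has mass $m_B=m$. A spoiled block has mass
$m_B=\lambda_\ell^4m$, and the excess $m_B-m$ is added to the mass of node $v$.
We write $m_v$ for the mass of $v$ at the end of this process. It never changes
afterwards.

When a block of level $\ell\ge0$ closes, we call the indices in
$\Gamma_\ell\setminus X_\ell$ its \emph{hosts}, and we reset $X_\ell$ to the
empty set. Blocks of level $0$ count as unspoiled. The hosts of every unspoiled
block of level $\ell$ satisfy $M(\text{hosts})\ge\sM_\ell/2$.

After the player has output $\hat x$, we create further nodes, at least one,
until a block of level $S$ closes. At that point the blocks of level $S$
partition the nodes.

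\begin{lemma}\label{lem:mass}
Every block $B$ of level $\ell$ satisfies $\tau_\ell\le m_B\le2\tau_\ell$.
Moreover, $\sum_vm_v\le30U_S$.
\end{lemma}
\begin{proof}
The first claim holds at level $0$. At level $\ell\ge1$, induction gives
$\tau_\ell\le m<\tau_\ell+2\tau_{\ell-1}\le\frac{65}{64}\tau_\ell$. Since
$\lambda_\ell^4\le1+5u_\ell\le\frac54$, we obtain $m_B\le2\tau_\ell$. We also
see that the excess of a spoiled block is at most $10u_\ell\tau_\ell$.

Let $b_0$ be the number of nodes created before the output. For $\ell\ge1$, let
$b_\ell$ be the number of spoiled blocks of level $\ell$ closed before the
output. Each of these nodes or blocks is caused by its own set of queries to
$\Gamma_\ell$, over which the constants $M_i$ sum to more than $\sM_\ell/2$.
Thus $b_\ell\sM_\ell\le2\sum_{i\in\Gamma_\ell}M_ik_i$. Since $N_i\le K_\ell$ on
$\Gamma_\ell$, condition \eqref{eq:budget} gives
\[
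\sum_{\ell=0}^Sb_\ell\frac{w_\ell}{K_\ell}
=\sum_{\ell=0}^S\frac{b_\ell\sM_\ell}{K_\ell^2}\le2E\le28W_S .
\]
The masses added by a node and by a spoiled block are at most, respectively,
\[
1\le\frac{21K_0}{W_0}\cdot\frac{w_0}{K_0}
\qquad\text{and}\qquad
10u_\ell\tau_\ell=\frac{10K_0}{W_0}\cdot\frac{w_\ell}{K_\ell}.
\]
The mass created before the output is therefore at most
$21\cdot28\,K_0W_S/W_0=29.4\,U_S$. All later mass lies in the last block of
level $S$, so it is at most $2\tau_S\le U_S/10$.
\end{proof}

\paragraph{Matrices.}
A unit vector is \emph{fresh} if it is orthogonal to all the fresh vectors
chosen earlier and to all the vectors $x$, $y$, $\hat x$ produced by the player
so far, including those of a pending query. Each node $v$ receives fresh
vectors $e_v,f_v$. Each block $B$ of level $\ell\ge1$ receives fresh vectors
$f_B,f_B'$ when it closes. By Lemma~\ref{lem:mass} and \eqref{eq:budget}, the
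numbers of nodes, blocks and queries are bounded in terms of the $M_i$ and
$N_i$. Hence fresh vectors exist once $d$ is large enough. Put
\[
q_0=0,\qquad q_v=\frac{e_v}{\sqrt{m_v}},\qquad
\nu=\frac R{\sqrt{30U_S}},\qquad x^*=\nu\sum_v\sqrt{m_v}\,e_v .
\]
Then $\|x^*\|\le R$, and $\ip{q_v}{x^*}=\nu$ for $v\ge1$.

Every block $B$ receives a matrix $C_B$ when it closes. For blocks of level $0$
and for spoiled blocks we take, respectively,
\[
C_{\{v\}}=\frac{\sM_0}4f_v(q_v-q_{v-1})^\top\qquad\text{and}\qquad C_B=0 .
\]
The remaining matrices are given by Lemma~\ref{lem:block}. The matrices $A_i$
start at zero. When an unspoiled block $B$ closes, we add
$M_iC_B/M(\text{hosts})$ to $A_i$ for each of its hosts $i$. A query is
answered with the current $A_i$, and with the sum defining $x^*$ restricted to
the existing nodes.

Let $A_B$ be the sum of the matrices $C_{B'}$ over $B$ and all its descendants
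$B'$. Let $\cY_B$ be the span of the vectors $f_v,f_{B'},f'_{B'}$ that belong
to $B$ and its descendants. Disjoint blocks have orthogonal spaces $\cY_B$. For
$v\in B$, let $m_B(v)$ be $1$ plus the excesses placed on $v$ by $B$ and its
descendants, so that $m_B(v)\le m_v$ and $\sum_{v\in B}m_B(v)=m_B$. The vector
$\mu_B:=\sum_{v\in B}m_B(v)q_v/m_B$ then satisfies
\begin{equation}\label{eq:mu}
\|\mu_B\|^2\le1/m_B,\qquad\ip{\mu_B}{x^*}=\nu .
\end{equation}

The next lemma is the central step. One may read $y_B$ as a unit flow across
$B$, and $p_B$ as a unit flow from the entrance of $B$ to its mass. The lemma
says that the energy of these flows per unit mass falls from $\rho_{\ell-1}$ to
$\rho_\ell$ at level $\ell$.

\begin{lemma}\label{lem:block}
The remaining matrices $C_B$ can be chosen so that every block
$B=\{v'+1,\dots,v''\}$ of level $\ell$ has the following properties.
\begin{enumerate}
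\item[(i)] There are $y_B,p_B\in\cY_B$ such that
\[
A_B^\top y_B=q_{v''}-q_{v'},\qquad A_B^\top p_B=\mu_B-q_{v'},\qquad
\|y_B\|^2,\ \|p_B\|^2\le\rho_\ell m_B .
\]
\item[(ii)] If $\ell\ge1$ and $B$ is unspoiled, then $C_B=\zeta r^\top$ with
$\zeta\in\cY_B$, $r\in\operatorname{span}\{e_v:v\in B\}$, $\ip r{x^*}=0$, and
$\|C_B\|\le\sM_\ell/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
At level $0$ take $y_B=p_B=4f_v/\sM_0$. Now let $\ell\ge1$, and write
$u=u_\ell$ and $\lambda=\lambda_\ell$. Let $B_1,\dots,B_h$ be the children of
$B$ in order, with total mass $m$, and let $y_j,p_j,\mu_j$ be their vectors.
Put
\[
A'=\sum_jA_{B_j},\qquad \alpha_j=\frac{m_{B_j}}m,\qquad
t_j=\alpha_1+\dots+\alpha_j,\qquad \bar\mu=\sum_j\alpha_j\mu_j .
\]
Lemma~\ref{lem:mass} and \eqref{eq:rel} give $\alpha_j\le1/64$. For a
$\Lambda$-Lipschitz function $\phi$ on $[0,1]$, write $\phi_j=\phi(t_j)$, with
$t_0=0$, and define
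\[
Y(\phi)=\sum_{j=1}^h\big[\phi_jy_j+(\phi_{j-1}-\phi_j)p_j\big].
\]
By induction, the range of $A_{B_j}$ lies in $\cY_{B_j}$, and these spaces are
mutually orthogonal. Property (i) for the children therefore gives, after
telescoping,
\begin{equation}\label{eq:div}
A'^\top Y(\phi)=\phi(1)q_{v''}-\phi(0)q_{v'}+\sum_j(\phi_{j-1}-\phi_j)\mu_j .
\end{equation}
For every $t\in[t_{j-1},t_j]$, the $j$th term of $Y(\phi)$ has norm at most
$\sqrt{\rho_{\ell-1}m\alpha_j}\,(|\phi(t)|+2\Lambda\alpha_j)$. Summing squares
and using Minkowski's inequality, we obtain
\begin{equation}\label{eq:energy}
\|Y(\phi)\|\le\sqrt{\rho_{\ell-1}m}\,\big(\|\phi\|_{L^2[0,1]}+\Lambda/32\big).
\end{equation}
Let $y^0$ and $p^0$ be $Y(\phi)$ for $\phi(t)=1$ and $\phi(t)=1-t$,
respectively. Then
\[
A'^\top y^0=q_{v''}-q_{v'},\quad \|y^0\|\le\sqrt{\rho_{\ell-1}m},\qquad
A'^\top p^0=\bar\mu-q_{v'},\quad \|p^0\|\le0.61\sqrt{\rho_{\ell-1}m}.
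\]

Suppose first that $B$ is spoiled. Then $A_B=A'$ and
$\rho_{\ell-1}m=\rho_\ell m_B$. With $\theta=m/m_B$ we have
$\mu_B=\theta\bar\mu+(1-\theta)q_{v''}$. Hence $y_B=y^0$ and
$p_B=\theta p^0+(1-\theta)y^0$ satisfy (i).

Suppose now that $B$ is unspoiled, so that $m_B=m$ and $\mu_B=\bar\mu$. Put
$\gamma=\sqrt{\rho_\ell m}=\lambda^{-2}\sqrt{\rho_{\ell-1}m}$, and take
\[
\phi(t)=1-12u\min\{t,1-t\}.
\]
Then $\Lambda=12u$ and $\|\phi\|_{L^2}^2=1-6u+12u^2$. Since $u\le1/20$,
\[
\|\phi\|_{L^2}+\Lambda/32\le1-3u+6u^2+\tfrac38u\le1-2u\le\lambda^{-2}.
\]
By \eqref{eq:energy}, $\|Y(\phi)\|\le\gamma$. Let $y_B$ be $Y(\phi)$ plus a
multiple of $f_B$, chosen so that $\|y_B\|=\gamma$. By \eqref{eq:div},
\[
A'^\top y_B=q_{v''}-q_{v'}+r,\qquad r:=\sum_j(\phi_{j-1}-\phi_j)\mu_j .
\]
The vectors $\mu_j$ are mutually orthogonal, and $\phi(0)=\phi(1)$. So
\eqref{eq:mu} gives $\ip r{x^*}=0$ and
$\|r\|^2\le\sum_j(12u\alpha_j)^2/(\alpha_jm)=144u^2/m$. Define
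\[
C_B=-\frac1\gamma\Big(\frac{y_B}\gamma+f_B'\Big)r^\top,\qquad
p_B=p^0-\Big\langle p^0,\frac{y_B}\gamma\Big\rangle f_B' .
\]
Then $C_B^\top y_B=-r$, $C_B^\top p_B=0$ and $A'^\top f_B'=0$, which gives both
identities in (i). Also
$\|p_B\|\le\sqrt2\,\|p^0\|\le0.61\sqrt2\,\lambda^2\gamma\le\gamma$. Finally, by
$m\ge\tau_\ell$ and \eqref{eq:rel},
\[
\|C_B\|=\frac{\sqrt2\,\|r\|}\gamma
\le\frac{17u}{\tau_\ell\sqrt{\rho_\ell}}
=0.17\lambda^2K_\ell w_\ell\le\frac{\sM_\ell}2 .\qedhere
\]
\end{proof}

We can now evaluate the outcome of the game.

\begin{lemma}\label{lem:game}
Let $d$ be sufficiently large in terms of the $M_i$ and $N_i$. For every player
satisfying \eqref{eq:budget}, there are $A_i\in\R^{d\times d}$ with
$\|A_i\|\le M_i$ and $x^*$ with $\|x^*\|\le R$ on which its output satisfies
\[
\Big\|\sum_iA_i(\hat x-x^*)\Big\|\ge10^{-6}RE .
\]
\end{lemma}
\begin{proof}
We use the final $A_i$ and $x^*$ of the construction.

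\emph{Norms.} A host $i\in\Gamma_\ell$ receives $C_B$ with a factor of at most
$2M_i/\sM_\ell$. If $\ell=0$, then
\[
\|A_ix\|^2\le\frac{M_i^2}4\sum_v\ip{q_v-q_{v-1}}x^2\le M_i^2\|x\|^2,
\]
because the $q_v$ are orthogonal and have norm at most $1$. If $\ell\ge1$, then
by Lemma~\ref{lem:block}(ii) $A_i$ is a sum of rank-one matrices of norm at
most $M_i$. Their left factors are mutually orthogonal, and so are their right
factors. In both cases $\|A_i\|\le M_i$.

\emph{Consistency.} Consider an answered query $(i,x,y)$ with
$i\in\Gamma_\ell$. Later nodes change $x^*$ only by vectors in the kernel of
the matrix used for the answer. Suppose that a multiple of $C_B=\zeta r^\top$
is later added to $A_i$, where $B=\{v'+1,\dots,v''\}$. Then $i\notin X_\ell$
when $B$ closes. By the rules for $X_\ell$, the block $B$ is not the first one
of its level, and the query was submitted before the preceding block of level
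$\ell$ closed. That is, it was submitted before node $v'\ge1$ was created. By
freshness, $y\perp\cY_B$ and $x\perp e_{v'},\dots,e_{v''}$, so
$\ip\zeta y=\ip rx=0$. We also have $\ip r{x^*}=0$, by
Lemma~\ref{lem:block}(ii) if $\ell\ge1$ and because $v'\ge1$ if $\ell=0$. Thus
neither $A_i(x-x^*)$ nor $A_i^\top y$ changes. On the final data the player
therefore makes the same queries and outputs the same $\hat x$.

\emph{Residual.} The matrix $A=\sum_iA_i$ is the sum of the $A_B$ over the
blocks of level $S$. Let $y$ be the sum of the corresponding vectors $y_B$, and
let $v$ be the last node. Lemmas~\ref{lem:mass} and \ref{lem:block} give
$A^\top y=q_v$ and $\|y\|^2\le30\rho_SU_S$. Node $v$ was created after the
output, so $\ip y{A(x^*-\hat x)}=\ip{q_v}{x^*-\hat x}=\nu$. Therefore
\[
\|A(\hat x-x^*)\|\ge\frac\nu{\|y\|}\ge\frac R{30U_S\sqrt{\rho_S}}
=\frac{RW_S}{60000}\ge\frac{RE}{840000}.\qedhere
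\]
\end{proof}

This one construction yields the lower bounds for both kinds of components. We
have made no attempt to optimize the constants.

\begin{theorem}\label{thm:LB}
Let $N_i\ge1$ be real numbers, and put $E=\sum_{i\in\cI_H}M_i/N_i$ and
$P=\sum_{i\in\cI_G}L_i/N_i^2$. In every sufficiently large dimension, the
following statements hold for every deterministic method, with output $\hat z$.
\begin{enumerate}
\item[(a)] If $\sum_{i\in\cI_H}M_ik_i/N_i^2\le E$, then
$\gap(\hat z)\ge10^{-6}\,\Omega E$ on some instance.
\item[(b)] If $\sum_{i\in\cI_G}L_ik_i/N_i^3\le P$, then
$\gap(\hat z)\ge\frac14\cdot10^{-12}\,\Omega P$ on some instance.
\end{enumerate}
In particular, if $k_i\le N_i$ for all $i$, then
$\gap(\hat z)\ge10^{-13}\,\Omega\,\cE(N)$ on some instance.
\end{theorem}
\begin{proof}
Write $z=(x,y)\in\R^d\times\R^d$, ignoring one coordinate if the dimension is
odd. A statement about an empty index set is trivial.

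(a) Take all $G_i=0$ and $H_i(x,y)=(A_i^\top y,\,-A_i(x-x^*))$. These operators
are monotone, and they are $M_i$-Lipschitz when $\|A_i\|\le M_i$. A call to
$H_i$ is one query of the game. Apply Lemma~\ref{lem:game} with $R=D/\sqrt2$,
and put $A=\sum_iA_i$. For $\|y\|\le R$, the point $z=(x^*,y)$ lies in $Z$, and
$Q(\hat z,z)=\ip y{A(\hat x-x^*)}$. Maximizing over $y$ gives
$\gap(\hat z)\ge10^{-6}R^2E=10^{-6}\,\Omega E$.

(b) Take all $H_i=0$ and
\[
G_i(x,y)=\frac{N_i^2}{2L_i}\|A_i(x-x^*)\|^2 .
\]
This function is convex, and its gradient is $L_i$-Lipschitz when
$\|A_i\|\le M_i':=L_i/N_i$. Its value and gradient are obtained from two
queries of the game. With $N_i'=2N_i$, we have
\[
\sum_i\frac{M_i'\cdot2k_i}{N_i'^2}\le\frac P2=\sum_i\frac{M_i'}{N_i'} .
\]
So Lemma~\ref{lem:game} applies with the data $M_i'$, $N_i'$ and $R=D$. Since
$(x^*,0)\in Z$ and $G(x^*,0)=0$, the Cauchy--Schwarz inequality gives
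\[
\gap(\hat z)\ge G(\hat z)\ge\frac1{2P}\Big\|\sum_iA_i(\hat x-x^*)\Big\|^2
\ge\frac{(10^{-6}DP/2)^2}{2P}=\frac{10^{-12}}4\,\Omega P .
\]

If $k_i\le N_i$ for all $i$, then both hypotheses hold. The larger of the two
bounds is at least $10^{-13}\,\Omega(E+P)$.
\end{proof}

The hypotheses of (a) and (b) restrict only a weighted total of the calls. The
theorem therefore also covers methods that divide their spending among the
oracles adaptively.

\begin{corollary}\label{cor:LBcost}
Suppose that in every dimension some deterministic method computes an
$\varepsilon$-solution of every instance at total price
$\sum_i\kappa_ik_i\le C$. Then $C\ge10^{-8}\,\cC(\varepsilon)$.
\end{corollary}
\begin{proof}
On the zero instance the method must call every oracle. Otherwise we could
replace an uncalled component by a large constant operator, or by a linear
function, and make the gap of the same output exceed $\varepsilon$. Thus
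$C\ge\sum_i\kappa_i$.

If $\cI_H\ne\emptyset$, let $\theta=2C/E_\kappa$ and
$N_i=\theta\sqrt{M_i/\kappa_i}$ for $i\in\cI_H$. Then $\sum_i\kappa_iN_i=2C$.
The indices with $N_i<1$ contribute at most $C$ to this sum, and we set their
components to zero. Since $M_i=\kappa_iN_i^2/\theta^2$, the remaining indices
satisfy
\[
\sum\frac{M_ik_i}{N_i^2}\le\frac C{\theta^2}\le\sum\frac{M_i}{N_i}.
\]
Theorem~\ref{thm:LB}(a) gives
$\varepsilon\ge10^{-6}\Omega C/\theta^2=10^{-6}\Omega E_\kappa^2/(4C)$.

If $\cI_G\ne\emptyset$, let $\theta=2C/P_\kappa$ and
$N_i=\theta(L_i/\kappa_i)^{1/3}$ for $i\in\cI_G$. In the same way, the indices
with $N_i\ge1$ satisfy
$\sum L_ik_i/N_i^3\le C/\theta^3\le\sum L_i/N_i^2$.
Theorem~\ref{thm:LB}(b) gives $\varepsilon\ge10^{-12}\Omega P_\kappa^3/(32C^2)$.

Hence $C$ is at least $10^{-7}$ times each of the three terms in \eqref{eq:C}.
\end{proof}

Finally, a standard two-point testing argument shows that the noise term of
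Theorem~\ref{thm:SMRS} is optimal, even among randomized methods.

\begin{proposition}
Let $Z=[-D,D]$, and suppose that the oracles return only the stochastic
estimates of Section~\ref{sec:SMRS}. For every randomized method with
$\E k_i\le N_i$ on all instances, some instance has
$\E[\gap(\hat z)]\ge D\Sigma/4$.
\end{proposition}
\begin{proof}
Let $\beta_i=\sigma_i^2/(2N_i\Sigma)$, so that $\sum_i\beta_i=\Sigma/2$. For
$\theta=\pm1$, let $\nabla G_i$ or $H_i$ be the constant $\theta\beta_i$,
observed with independent $\mathcal N(0,\sigma_i^2)$ noise. Then
$\gap(\hat z)=\frac\Sigma2(D+\theta\hat z)$. By the chain rule for adaptive
sampling \cite[Lemma 1]{KCG}, the Kullback--Leibler divergence between the two
laws of the output is at most
\[
\sum_{i:\,\sigma_i>0}N_i\cdot\frac{2\beta_i^2}{\sigma_i^2}=\frac12 .
\]
By Pinsker's inequality, their total variation distance is at most $1/2$. So
the two means of $\hat z$ differ by at most $D$, and the average over $\theta$
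of the expected gap is at least $\frac\Sigma2(D-\frac D2)$.
\end{proof}

\section{Conclusion}
We have determined, up to universal constants, the accuracy that deterministic
methods can guarantee for a composite monotone VI in high dimension when each
component has its own budget. This accuracy is
$\Omega(\sum_iL_i/N_i^2+\sum_iM_i/N_i)$, and the corresponding optimal total
price is \eqref{eq:C}. The upper bound is attained in every norm by a
single-loop method, and it extends to stochastic oracles with an optimal noise
term.

The lower bounds are proved in the Euclidean setting, and
Theorem~\ref{thm:LB} concerns deterministic methods only. Randomization is
known to help when there are many components \cite{WS}, so we do not claim that
the term $\Omega\,\cE(N)$ in Theorem~\ref{thm:SMRS} is optimal among randomized
methods. We leave the exact trade-off for such methods open.

\end{document}
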